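\documentclass[12pt,onecolumn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\sl Proof\/}:\ \ }{\hfill$\square$\par\medskip}
\newcommand{\dle}{\mathrel{\dot{\leq}}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}
\title{On the Optimal Tradeoff of the ARQ Cooperative Vector Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity multiplexing tradeoff (DMT) of the cooperative vector multiple access channel with automatic repeat request (ARQ) is studied. In this channel, two half-duplex single-antenna users help each other reach a destination that has $N$ antennas and returns only ACK/NACK bits. For $N=2$, Azarian, El Gamal and Schniter gave a cut-set upper bound, and a protocol that approaches it as the number of rounds $L$ tends to infinity. We show that their bound is the optimal DMT for every $L\ge2$ and every multiplexing gain. It is reached by partial decode and forward, with a listening schedule that depends on the two inter-user links. For $N\ge3$, the cut-set bound is shown to be the optimal DMT whenever $L\ge3$. With $N\ge3$ and $L=2$ this is no longer true, and a new converse shows that the diversity gained by cooperation vanishes at full rate.
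\end{abstract}

\section{Background}
Azarian, El Gamal and Schniter \cite{AES06} combined the dynamic decode and forward (DDF) protocol \cite{AES05} with the ARQ framework of \cite{ECD06}, and applied the result to the cooperative vector multiple access (CVMA) channel with a two-antenna destination. Theorem 4 of \cite{AES06} states that, with $L$ rounds and effective multiplexing gain $r_e<2$, every protocol has diversity gain at most
\begin{align}
\min\Big\{3\Big(1-\frac{r_e}{2L}\Big),\ 4-\frac{3r_e}{L}\Big\}. \label{eq:upper}
\end{align}
It also states that the diversity gain of ARQ-DDF tends to $3$ as $L\to\infty$, and that for $L=2$ it is at least
\begin{align}
3-r_e \ \text{ on } [0,1),\qquad 4-2r_e \ \text{ on } [1,\tfrac43),\qquad 2-\frac{r_e}{2} \ \text{ on } [\tfrac43,2). \label{eq:old}
\end{align}
The two bounds differ at every $0<r_e<2$, and we know of no later work that narrows the gap. Here we close it for all $L\ge2$, and then ask whether the answer persists with more antennas.

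The closest later DMT results concern one source and a dedicated half-duplex relay, with ARQ \cite{TDK07} or without it \cite{PAT08,NPTN09,KV11}. In particular, Nagpal et al.\ \cite{NPTN09} obtain the tradeoff $3-3r$ with a two-antenna destination by letting the relay listen one third of the time, a fraction that we also use. Schedules that depend on the inter-node gain but stop short of full decoding are studied in \cite{KOD15}. These results do not cover the CVMA channel, where the helper has its own message and it is not known in advance who will need help. Our codes are built from partial decode and forward \cite{CE79} and superposition, tools which are applied to half-duplex cooperating users with fixed gains in \cite{AV11}; see also the constant-gap result in \cite{Tun12}. The new ingredients are the schedules and the two-round converse.

We use the model of \cite{AES06}, with $N\ge2$ antennas at the destination. The partner of user $i\in\{1,2\}$ is always denoted by $j$. The channel from user $i$ to the destination is $g_i\in\mathbb C^N$, its channel to user $j$ is $h_i$, and $G=[g_1\ g_2]$. These $2N+2$ gains are independent $\CN(0,1)$ variables. Each is known only at its receiving end, and stays fixed for all rounds spent on one pair of messages. The noises are independent, white and $\CN(0,1)$; fixed offsets between their variances would change only constants. At each symbol a user either transmits or listens. A round has $T$ symbols, where $T$ may grow with the signal to noise ratio (SNR) $\rho$, and a user never spends more than energy $T\rho$ in a round.

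After each round, the destination broadcasts one ACK/NACK bit per user. An ACK commits it to a final decision on that user's message, and there is no other feedback. An acknowledged user may go on helping its partner. New messages start once both users are acknowledged or $L$ rounds have passed. The messages $m_1,m_2$ are independent and uniform on $M$ values each, and $P_E$ is the probability that either is decoded wrongly. The throughput $\eta$ is $(2/T)\log M$ divided by the expected number of rounds. Following \cite{ZT03,ECD06}, let
\begin{align*}
r_e=\lim_{\rho\to\infty}\frac{\eta}{\log\rho},\qquad d=\liminf_{\rho\to\infty}\frac{-\log P_E}{\log\rho}.
\end{align*}
The optimal DMT $d_N(r_e,L)$ is the supremum of $d$ over all protocols. Throughout, $L\ge2$ and $0<r_e<2$.

Section \ref{sec:two} treats $N=2$, Section \ref{sec:more} treats $N\ge3$, and Section \ref{sec:conc} lists what remains open. The arguments are sketched where the results are stated, and complete proofs are given in the Appendix.

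\section{The Two-Antenna Destination}\label{sec:two}
The ARQ-DDF protocol forbids cooperation in the first round. If $L=2$ and one user is cut off from the destination, its partner then has a single round in which to both hear and forward the message. On the other hand, listening before any feedback has arrived wastes the time of a user that may turn out to be the weak one. Our protocol resolves this conflict by looking at the inter-user links. When they are strong, the users cooperate without waiting for feedback. When they are weaker, the users rely on an ACK to learn who needs help.

We describe the protocol for general $N$. Let $a_i$, $b_i$ and $D$ be the SNR exponents of $1+\rho\|g_i\|^2$, $1+\rho|h_i|^2$ and $\det(I+\rho GG^H)$, respectively. We call these numbers \emph{admissible} if $a_i,b_i\in[0,1]$ and $\max\{a_1,a_2\}\le D\le a_1+a_2$. The rarity of a channel is measured by
\begin{align}
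\kappa=N(2-a_1-a_2)+(N-1)(a_1+a_2-D)+(2-b_1-b_2). \label{eq:kappa}
\end{align}
The users begin by exchanging quantized values of $b_1,b_2$ in a short preamble. It is sent over the fading channel itself, so no side channel is assumed.

Scale time so that the $L$ rounds fill $[0,1]$. In a slot of \emph{type 0}, both users transmit. In a slot of \emph{type $i$}, user $i$ transmits while user $j$ listens and decodes a hash of $m_i$. All later codewords of both users depend on that hash. A \emph{schedule} is a triple $\pi=(\pi_0,\pi_1,\pi_2)$ of nonnegative step functions on $[0,1]$ with sum one, giving the local proportions in which the three types are interleaved. Its \emph{cut values} are
\begin{align}
C_i(\theta)=\int_0^\theta\big(\pi_0a_i+\pi_i\max\{a_i,b_i\}\big)+\int_\theta^1\big(\pi_0D+\pi_1a_1+\pi_2a_2\big), \label{eq:cut}
\end{align}
and $C_0=C_1(0)=C_2(0)$. These are cuts of the time-unfolded network, in the sense of \cite{ADT11}: user $j$ is on the destination's side until time $\theta$. The schedule \emph{supports user $i$} at rate $q$ if $C_i(\theta)\ge q$ for all $\theta$. It \emph{supports the pair} if it supports each user and $C_0\ge2q$.

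From $(b_1,b_2)$ the users select a \emph{plan}, which is of one of two kinds.
\begin{itemize}
\item An \emph{open-loop plan} is a single schedule. It \emph{succeeds} if that schedule supports the pair. Plan 0 is the open-loop plan that uses type 0 throughout.
\item A \emph{checkpoint plan} consists of three schedules $\pi^1,\pi^2,\pi^{12}$. They are of type 0 on $[0,\frac12]$ and agree until the end of round $\lceil L/2\rceil$. At that point the destination decodes and acknowledges user $j$ if and only if
\begin{align}
D-a_i>2q. \label{eq:ack}
\end{align}
The users then follow $\pi^i$ if only user $i$ remains, and $\pi^{12}$ if both remain. The plan \emph{succeeds} if no user remains, or if the schedule followed supports the remaining user or pair.
\end{itemize}
Under either kind of plan, both users are acknowledged after the first round if no link is in a fade. We proceed in two steps. The first reduces the coding problem to a choice of plans, and the second makes that choice.

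\begin{lemma}\label{lem:code}
Let $0<q<1/L$ and $d\le2N$. Suppose that a plan is assigned to every $(b_1,b_2)\in[0,1]^2$ so that
\begin{enumerate}
\item[(i)] Plan 0 is used when $b_1b_2=0$;
\item[(ii)] the plan succeeds at rate $q$ for all admissible exponents with $\kappa\le d$;
\item[(iii)] as $(b_1,b_2)\to(1,1)$, the time for which each user transmits in $[0,1/L]$ has lower limit at least $q$.
\end{enumerate}
Then $d_N(r_e,L)\ge d$ for all $r_e<2Lq$.
\end{lemma}
\begin{proof}(Sketch) A wrong message is classified by the first slot in which its hash differs from the true one, which yields \eqref{eq:cut}. The event $\kappa>d$ has probability exponent at least $d$. Condition (iii) ensures that one round usually suffices, so the throughput is asymptotically the first-round rate.
\end{proof}

\begin{lemma}\label{lem:plan}
For $N=2$ and $0<q<1/L$, there is an assignment of plans that satisfies (i)--(iii) with $d=\min\{3-3q,\,4-6q\}$.
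\end{lemma}
\begin{proof}(Sketch) A truncation reduces all smaller rates to $q=1/3$. For $q\ge1/3$, the plan is governed by $\epsilon=(b_1+b_2)/2-2q$, the largest amount by which a direct link can fall short of $q$ when $\kappa\le d$. If $\epsilon\le0$, no cooperation is needed. If $\epsilon$ is large, an open-loop plan with suitably unequal listening times succeeds. If $\epsilon$ is small, a checkpoint plan succeeds. The key fact there is that a user whose partner fails \eqref{eq:ack} cannot itself be very weak.
\end{proof}

\begin{theorem}\label{thm:main}
The optimal DMT of the two-user CVMA channel with a two-antenna destination and $L\ge2$ ARQ rounds is
\begin{align*}
d_2(r_e,L)=\min\Big\{3\Big(1-\frac{r_e}{2L}\Big),\ 4-\frac{3r_e}{L}\Big\},\qquad 0<r_e<2.
\end{align*}
\end{theorem}
\begin{proof} The converse is \eqref{eq:upper}. For achievability, apply Lemmas \ref{lem:code} and \ref{lem:plan} with $r_e/(2L)<q<1/L$, and let $q$ decrease to $r_e/(2L)$.
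\end{proof}

For $L=2$, the theorem improves \eqref{eq:old} at every $r_e\in(0,2)$. At $r_e=4/3$, for example, the diversity gain rises from $4/3$ to $2$. For $L\ge3$, the optimal DMT is the line $3(1-r_e/(2L))$. Since \eqref{eq:upper} is a full-duplex cut-set bound, the half-duplex constraint costs nothing in DMT once one retransmission is allowed.

\section{Destinations with More Antennas}\label{sec:more}
For $N\ge3$, the cut-set bound is $(N+1)(1-r_e/(2L))$, which comes from isolating one user. We now determine for which $L$ it is reached at all rates. Both converses in this section rest on the following lemma, which allows the users to choose their listening times adaptively.

\begin{lemma}\label{lem:count}
Let $\rho\ge1$ and $0\le a\le b$, and fix gains with $\rho\|g_i\|^2\le\rho^a$ and $\rho|h_i|^2\le\rho^b$. Consider any protocol during its first $n$ symbols, where $n$ is a multiple of $T$. Let $n_0$ count the symbols in which both users transmit, and $n_i$ those in which only user $i$ does. For every $B$, and every estimate $\hat m_i$ formed by the destination from these symbols,
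\begin{align*}
\Pr\{\hat m_i=m_i,\ an_0+bn_i\le B\}\le(6e)^n\rho^B/M.
\end{align*}
\end{lemma}
\begin{proof}(Sketch) As in the meta-converse of \cite{PPV10}, we compare the law of the observations with a law that does not depend on $m_i$. The energy constraint bounds the likelihood ratio on every sample path.
\end{proof}

\begin{theorem}\label{thm:more}
Let $N\ge3$. Then
\begin{align*}
d_N(r_e,L)=(N+1)\Big(1-\frac{r_e}{2L}\Big)
\end{align*}
for $L\ge3$ and $0<r_e<2$, and also for $L=2$ and $0<r_e<2-\frac{2}{2N-3}$.
\end{theorem}
\begin{proof}(Sketch) For $q\le1/3$, every channel on which we must succeed either needs no cooperation or is covered by Lemma \ref{lem:plan}. For $L=2$, a simple checkpoint plan extends the range. The converse follows from Lemma \ref{lem:count}.
\end{proof}

The restriction on the rate for $L=2$ cannot be removed.

\begin{theorem}\label{thm:fail}
Let $N\ge3$. Then
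\begin{align}
N\Big(1-\frac{r_e}{4}\Big)\le d_N(r_e,2)\le N\Big(1-\frac{r_e}{4}\Big)+(N+2)\Big(1-\frac{r_e}{2}\Big). \label{eq:fail}
\end{align}
In particular, $d_N(r_e,2)$ is strictly below the cut-set bound for $r_e>2-\frac{2}{2N+3}$, and it tends to $N/2$ as $r_e\to2$.
\end{theorem}
\begin{proof}(Sketch) Near full rate, a mild fade prevents the stronger user from being decoded in the first round. Both users then receive a NACK and cannot tell which of them is weak. If the inter-user links are also mildly faded, no schedule serves both possibilities. The lower bound is achieved without cooperation.
\end{proof}

\section{Conclusions}\label{sec:conc}
The optimal DMT of the channel considered in \cite{AES06} equals its cut-set bound for every $L\ge2$. More generally, for $N,L\ge2$, the cut-set bound is the optimal DMT at all rates if and only if $N=2$ or $L\ge3$. We have not determined the tradeoff for $N\ge3$, $L=2$ and $r_e\ge2-2/(2N-3)$, where \eqref{eq:fail} gives bounds that meet at full rate. Our schedules use the independence of $h_1$ and $h_2$, so we make no claim for a reciprocal inter-user link. Channels with more than two users are also left open.

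\section{Appendix}
Logarithms are natural, and $x^+=\max\{x,0\}$. We write $f(\rho)\dle\rho^{-d}$ if $\limsup_{\rho\to\infty}\log f(\rho)/\log\rho\le-d$, and $f(\rho)\doteq\rho^{-d}$ if the limit exists and equals $-d$.

By \eqref{eq:cut}, $C_i(\theta)$ is linear on each interval where the schedule is constant. It is nonincreasing on intervals of type 0 or type $j$, and nondecreasing on intervals of type $i$. For a schedule without interleaving, it is therefore enough to check $C_i$ at the start of each type $i$ interval and at $\theta=1$.

\subsection{Proof of Lemma \ref{lem:code}}
Let $q_0=r_e/(2L)<q$, $n=LT$, $\Lambda=\log(1+\rho\log^2\rho)$ and $M=\lceil e^{nq_0\Lambda}\rceil$. Note that $\Lambda/\log\rho\to1$. Fix a large integer $J$.

\emph{The exponents.} Define
\begin{align*}
a_i=\frac{\log(1+\rho\|g_i\|^2)}{\Lambda},\qquad D=\frac{\log\det(I+\rho GG^H)}{\Lambda}.
\end{align*}
Let $b_i$ be the largest multiple of $1/J$ in $(0,1]$ with $\rho|h_i|^2\ge e^{b_i\Lambda}$, or $0$ if there is none. These numbers are admissible unless some $\|g_i\|^2>\log^2\rho$, an event whose probability decays faster than every power of $\rho$.

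The angle $\omega$ between $g_1$ and $g_2$ is independent of their norms, and $\Pr\{\sin^2\omega\le x\}=x^{N-1}$. Moreover,
\begin{align*}
\det(I+\rho GG^H)&=1+\rho\|g_1\|^2+\rho\|g_2\|^2+\rho^2\|g_1\|^2\|g_2\|^2\sin^2\omega\\
&\ge(1+\rho\|g_1\|^2)(1+\rho\|g_2\|^2)\sin^2\omega.
\end{align*}
Hence $\kappa$ is at most the sum of the five independent nonnegative variables
\begin{align*}
N(1-a_1)^+,\quad N(1-a_2)^+,\quad \frac{N-1}{\Lambda}\log\frac1{\sin^2\omega},\quad 1-b_1,\quad 1-b_2.
\end{align*}
Each of the first three exceeds $x$ with probability $\dle\rho^{-x}$, and each of the last two with probability $\dle\rho^{-x+1/J}$. A union bound over an arbitrarily fine grid gives $\Pr\{\kappa>d\}\dle\rho^{-d+2/J}$. Call the gains \emph{good} if the exponents are admissible, $\kappa\le d$, and $\max_i\rho\|g_i\|^2\ge1$. The last condition fails with probability at most $\rho^{-2N}$, so
\begin{align}
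\Pr\{\text{the gains are not good}\}\dle\rho^{-d+2/J}. \label{eq:good}
\end{align}

\emph{The preamble.} It has four parts of $\lfloor\sqrt T\rfloor$ symbols each. In the first two, each user sends its partner the quantized exponent of its own incoming link. If $b_1b_2>0$, both links have SNR at least one, and both users learn $(b_1,b_2)$. If $b_1b_2=0$, each user either observes a zero itself or is told of one over a link with SNR at least one. Both then select Plan 0.

In the last two parts, the users take turns sending the destination $(b_1,b_2)$, or a flag saying that $b_1b_2=0$. The destination listens to the stronger user. All alphabets are finite, so with repetition coding at power at most $\rho/2$, the preamble error probability tends to zero as $T\to\infty$, uniformly over good gains.

\emph{The code.} Only finitely many schedules can be selected. Replace each by a finite sequence of slots of a single type each, keeping the same slots wherever the schedules of a checkpoint plan agree. By interleaving finely, we can make the resulting changes in cut values and transmission times as small as we wish. The preamble and the rounding of slot lengths cause further changes that vanish as $T\to\infty$. Let $S$ bound the number of slots.

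Let $H$ be the list of hashes handed over in earlier slots, which both users know. All codewords below are independent for different slots, users and indices.
\begin{itemize}
\item In a type 0 slot, user $i$ sends $X_i(m_i,H)$, with i.i.d.\ $\CN(0,\rho/4)$ entries.
\item In a type $i$ slot of $k$ symbols, user $i$ computes a hash $w=w(m_i)$, which is uniform on $\lceil e^{k(b_i\Lambda-2)}\rceil$ values and independent across slots and messages. It sends $U(w,H)+V(m_i,H)$. The entries of $U$ are i.i.d.\ $\CN(0,\rho/4)$, and those of $V$ are i.i.d.\ $\CN(0,e^{-b_i\Lambda}\rho/4)$.
\end{itemize}
User $j$ decodes $w$ treating $V$ as noise. Its signal to interference and noise ratio (SINR) is at least $e^{b_i\Lambda}/5$, and $\log5<2$. The hash is thus decoded with error probability tending to zero as $T\to\infty$, uniformly in the gains. A user that is about to exceed its energy budget stays silent for the rest of the round. This also has vanishing probability, since the mean power is at most $\rho/2$. We count these events as errors, and analyze the destination in the ideal system where they never occur.

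\emph{Decoding at the checkpoint.} The destination decodes $m_j$ from the symbols in $[0,\frac12]$, treating the Gaussian codeword of user $i$ as noise. Here
\begin{align*}
1+\mathrm{SINR}=\frac{\det(I+\frac\rho4GG^H)}{1+\frac\rho4\|g_i\|^2}\ge\frac{e^{(D-a_i)\Lambda}}{16}.
\end{align*}
Since $q_0<q$, condition \eqref{eq:ack} makes this decision reliable for large $\rho$ and $T$, uniformly in the gains.

\emph{Final decoding.} The remaining messages are decoded by maximum likelihood. Given the codebooks, a wrong pair is preferred to the true one with probability at most $\exp(-\|\Delta\|^2/4)$, where $\Delta$ is the difference of the noiseless received signals. Fix the hashes and average over the codewords. Each symbol contributes a factor of at most one, and more precisely at most
\begin{itemize}
\item $\det(I+\frac\rho8GG^H)^{-1}\le64e^{-D\Lambda}$ in a type 0 slot where the indices of both users differ;
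\item $8e^{-a_i\Lambda}$ in a type 0 slot where only the index of user $i$ differs, or in a type $i$ slot where the index of $U$ differs;
\item $8e^{-(a_i-b_i)^+\Lambda}$ in a type $i$ slot where only the index of $V$ differs.
\end{itemize}
Two distinct messages of user $i$ have the same hash in a slot of $k$ symbols with probability at most $e^{-k(b_i\Lambda-2)}$. Note that $b_i+(a_i-b_i)^+=\max\{a_i,b_i\}$ and $8e^2<64$.

Suppose that only $m_i$ is wrong. Let $\theta$ be the start of the first type $i$ slot in which the hashes differ, with $\theta=1$ if there is none. Before $\theta$, symbols of types $0,i,j$ contribute the exponents $a_i,\max\{a_i,b_i\},0$, once the probability of agreement is included. The slot starting at $\theta$ contributes $a_i$. After it, $H$ differs, so the three types contribute $D,a_i,a_j$. Summing over $\theta$, the pairwise error probability is at most
\begin{align*}
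2^S64^n\exp\big(-n\Lambda\min_\theta C_i(\theta)\big).
\end{align*}
If both messages are wrong, type 0 slots contribute $D$, and type $i$ slots contribute at least $a_i$ whether or not the hashes agree. Summing over the patterns of agreement gives $2^S64^n\exp(-n\Lambda C_0)$.

There are at most $M$ wrong pairs of the first kind for each $i$, and at most $M^2$ of the second. If user $j$ was acknowledged, only the first kind matters. By (ii), for good gains and large $\rho$, the error probability therefore tends to zero as $T\to\infty$, uniformly in the gains.

\emph{Throughput.} The destination stops after the first round if
\begin{align*}
a_1,a_2,b_1,b_2\ge1-1/J\quad\text{and}\quad D\ge a_1+a_2-1/J.
\end{align*}
This event has probability tending to one as $\rho\to\infty$. Let $\tau_i$ be the time for which user $i$ transmits in the first round. On this event, the cut values of the schedule restricted to that round satisfy $C_i(\theta)\ge\tau_ia_i$ and $C_0\ge\tau_1a_1+\tau_2a_2-1/J$. By (iii), they exceed $q_0$ and $2q_0$ by a positive margin once $J$ is large. The preceding analysis then shows that this decision is reliable as well.

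Choose $T=T(\rho)$ so large that all the vanishing probabilities above are at most $\rho^{-2N}$. The expected number of rounds tends to one, so the effective multiplexing gain is $2Lq_0=r_e$. The feedback depends only on the gains and the preamble, so all codes in the ensemble have the same throughput. By \eqref{eq:good}, one of them has $P_E\dle\rho^{-d+2/J}$. Letting $J\to\infty$ completes the proof.

\subsection{Proof of Lemma \ref{lem:plan}}
We first construct plans satisfying (i) and (ii) for $q=1/3$ and any $L$, and for $1/3<q<1/2$ and $L=2$. Smaller rates and condition (iii) are treated at the end. Label the users so that $b_1\le b_2$, and write
\begin{align*}
b_1=\mu-\delta,\qquad b_2=\mu+\delta,\qquad \epsilon=\mu-2q,\qquad \alpha=q-\epsilon,\qquad c_i=b_i-\alpha.
\end{align*}
Then $\delta\le1-\mu$, $b_i\ge2\mu-1$, $\epsilon\le1/3$ and $\alpha\ge3q-1\ge0$. In particular,
\begin{align}
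c_i\ge3\epsilon+3q-1\ge3\epsilon. \label{eq:c}
\end{align}
For $N=2$ we have $\kappa=6-(a_1+a_2+D+b_1+b_2)$, so the condition $\kappa\le4-6q$ reads
\begin{align}
\Sigma:=a_1+a_2+D\ge2+2\alpha. \label{eq:region}
\end{align}
We assume \eqref{eq:region} from now on and record four consequences.

First, admissibility gives $a_1+a_2\ge1+\alpha$, $a_i\ge\alpha$ and $a_i+D\ge1+2\alpha$. Taking a nonnegative combination of these,
\begin{align}
p_ia_i+p_ja_j+p_0D\ge p_i\alpha+p_j+p_0(1+\alpha)\quad\text{if } p_0,p_j\ge0 \text{ and } p_i\ge p_0+p_j. \label{eq:vertex}
\end{align}

Second, let $t_k$ be the total time of type $k$ in a schedule. Since $D\ge a_1,a_2$,
\begin{align}
C_0=t_0D+t_1a_1+t_2a_2\ge\Sigma/3\ge2q\quad\text{if } t_1,t_2\le1/3. \label{eq:sum}
\end{align}

Third, if \eqref{eq:ack} fails, then $2+2\alpha\le\Sigma\le2a_i+1+2q$. Hence, when both users remain after the checkpoint,
\begin{align}
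a_1,a_2\ge\tfrac12-\epsilon. \label{eq:nack}
\end{align}

Fourth, consider a schedule in a checkpoint plan, and let $\theta\ge1/2$. Let $\ell_i(\theta)$ be the time of type $i$ before $\theta$, and $f_i(\theta)$ the time after $\theta$ in which user $j$ transmits. Bound $\max\{a_i,b_i\}$ below by $b_i$ in \eqref{eq:cut}. The coefficient of $a_i$ is at least $1/2$, and those of $a_j$ and $D$ sum to at most $1/2$. So \eqref{eq:vertex} gives $C_i(\theta)\ge\alpha(1-t_j)+c_i\ell_i(\theta)+f_i(\theta)$. Thus $C_i(\theta)\ge q$ whenever
\begin{align}
c_i\ell_i(\theta)+f_i(\theta)\ge\epsilon+\alpha t_j. \label{eq:flow}
\end{align}

If $\epsilon\le0$, which includes the case $b_1b_2=0$, we use Plan 0. It succeeds by \eqref{eq:sum} and $a_i\ge\alpha\ge q$. For $\epsilon>0$, the choice is as follows.
\begin{itemize}
\item If $L$ is even, use Plan I when $\epsilon>1/6$, and Plan II otherwise.
\item If $L$ is odd, so that $q=1/3$, use Plan I when $\epsilon\ge2/15$ or $\delta\le\epsilon$, and Plan III otherwise.
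\end{itemize}

\medskip\noindent\emph{Plan I.} This plan is open-loop. Put $W=3\epsilon\mu-\delta^2$ and
\begin{align*}
t_0=\frac{\epsilon\mu-\delta^2}{W},\qquad t_1=\frac{\epsilon b_2}{W},\qquad t_2=\frac{\epsilon b_1}{W}.
\end{align*}
The schedule is of type 0 on $[0,t_0]$, and afterwards interleaves types 1 and 2 in the ratio $t_1:t_2$. We show that it succeeds if $\delta\le\epsilon$ or $\epsilon\ge2/15$. In both cases,
\begin{align}
\delta(\delta+2\epsilon)\le\epsilon\mu,\qquad \delta(\tfrac23-\epsilon)\le\epsilon(\tfrac23+\epsilon). \label{eq:two}
\end{align}
Indeed, if $\delta\le\epsilon$, this follows from $\mu=2q+\epsilon\ge3\epsilon$. If $\epsilon\ge2/15$, then $\mu\ge4/5$ and $\delta\le1/5\le3\epsilon/2$. So $\delta(\delta+2\epsilon)\le7\epsilon/10\le\epsilon\mu$, and the two sides of the second inequality are respectively at most and at least $8/75$.

The first inequality in \eqref{eq:two} shows that $W>0$, $t_0\ge0$ and $t_2\le t_1\le1/2$. The three times sum to one. Using $\mu+\alpha=3q$, we find
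\begin{align*}
C_i(1)\ge t_ib_i+t_0\alpha=\frac{\epsilon\mu(\mu+\alpha)-(\epsilon+\alpha)\delta^2}{W}=q.
\end{align*}
This identity also gives $t_j(1-\alpha)\ge t_j(b_j-\alpha)=q-(t_0+t_j)\alpha\ge\epsilon$. By \eqref{eq:vertex},
\begin{align*}
C_i(t_0)=(1-t_j)a_i+t_ja_j\ge\alpha+t_j(1-\alpha)\ge q.
\end{align*}
Thus each user is supported. For the remaining cut, direct substitution gives
\begin{align*}
W(C_0-2q)=\epsilon\mu(\Sigma-6q)-\epsilon\delta(a_2-a_1)-\delta^2(D-2q).
\end{align*}
Now use $a_2-a_1\le1-\alpha$ and $D\le\Sigma/2$. The resulting lower bound increases with $\Sigma$, because $\epsilon\mu\ge\delta^2$. With $v=1-\mu\ge\delta$, condition \eqref{eq:region} is $\Sigma\ge6q+2v$. Therefore
\begin{align*}
W(C_0-2q)&\ge2\epsilon\mu v-\epsilon\delta(1-\alpha)-\delta^2(q+v)\\
&\ge\delta\big[\epsilon(2\mu-1+\alpha)-\delta(q+v)\big]\\
&=\delta\big[\epsilon(5q-1+\epsilon)-\delta(1-q-\epsilon)\big]\ge0,
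\end{align*}
where the last step uses $q\ge1/3$ and \eqref{eq:two}.

\medskip\noindent\emph{Plan II.} Here $0<\epsilon\le1/6$, and the checkpoint is at time $1/2$. The schedule $\pi^i$ is of type $i$ on $[\frac12,\frac56]$ and of type 0 elsewhere. At $\theta=1/2$ and $\theta=1$, condition \eqref{eq:flow} reads $1/6\ge\epsilon$ and $c_i/3\ge\epsilon$. The latter is \eqref{eq:c}, so $\pi^i$ supports user $i$.

The schedule $\pi^{12}$ interleaves types 1 and 2 equally on $[\frac12,1]$. Then $C_0\ge2q$ by \eqref{eq:sum}, and \eqref{eq:nack} gives
\begin{align*}
C_i(1)&\ge\frac{a_i}2+\frac{b_i}4\ge\frac{1-2\epsilon}4+\frac{2\mu-1}4=q,\\
C_i(\tfrac12)&=\frac{a_i}2+\frac{a_1+a_2}4\ge\frac{1-2\epsilon}4+\frac{1+\alpha}4=q+\frac{2-3(q+\epsilon)}4\ge q.
\end{align*}
The last step holds because $q+\epsilon=\mu-q\le2/3$.

\medskip\noindent\emph{Plan III.} Here $q=1/3$, $0<\epsilon<2/15$ and $\delta>\epsilon$. Thus
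\begin{align}
\alpha=\tfrac13-\epsilon,\qquad c_1\ge3\epsilon,\qquad c_2\ge\tfrac13+3\epsilon. \label{eq:c3}
\end{align}
The checkpoint is at time $(L+1)/(2L)\le2/3$. From time $1/2$, all three schedules use type 1 for a time $x_1$, then type 2 for a time $x_2$, and then type 0 until time $2/3$. Next, $\pi^i$ uses type $i$ for a time $y_i$ and type 0 for the rest, while $\pi^{12}$ uses only type 0. We take
\begin{align*}
120\,(x_1,x_2,y_1,y_2)=\begin{cases}(10,0,30,24)&\text{if }\epsilon\le1/9\quad\text{(case A)},\\ (14,3,28,23)&\text{if }\epsilon>1/9\quad\text{(case B)}.\end{cases}
\end{align*}
For $\pi^1$ and $\pi^2$, we check \eqref{eq:flow} at $\theta=1$, at $\theta=2/3$, and at the start of the earlier type $i$ interval. The conditions are, respectively,
\begin{align}
\min\{c_1(x_1+y_1),\ c_1x_1+\tfrac13-y_1,\ \tfrac12-x_1-y_1\}&\ge\epsilon+\alpha x_2, \label{eq:u1}\\
\min\{c_2(x_2+y_2),\ c_2x_2+\tfrac13-y_2,\ \tfrac12-x_1-x_2-y_2\}&\ge\epsilon+\alpha x_1. \label{eq:u2}
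\end{align}
After substituting the bounds \eqref{eq:c3}, every term is affine in $\epsilon$. It thus suffices to check the endpoints of the two ranges. The table lists all terms, multiplied by $120$, and shows that both conditions hold.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cc|cc|cc}
case&$\epsilon$&left of \eqref{eq:u1}&right&left of \eqref{eq:u2}&right\\ \hline
A&$0$&$0,\ 10,\ 20$&$0$&$8,\ 16,\ 26$&$\frac{10}3$\\
A&$\frac19$&$\frac{40}3,\ \frac{40}3,\ 20$&$\frac{40}3$&$16,\ 16,\ 26$&$\frac{140}9$\\
B&$\frac19$&$14,\ \frac{50}3,\ 18$&$14$&$\frac{52}3,\ 19,\ 20$&$\frac{148}9$\\
B&$\frac2{15}$&$\frac{84}5,\ \frac{88}5,\ 18$&$\frac{83}5$&$\frac{286}{15},\ \frac{96}5,\ 20$&$\frac{94}5$
\end{tabular}
\end{center}

For $\pi^{12}$, we have $C_0\ge2q$ by \eqref{eq:sum}. Also $D\ge\Sigma/3\ge2/3$, and $a_i\ge11/30$ by \eqref{eq:nack}. So $C_i(\theta)\ge a_i/2+D/3>1/3$ for $\theta\le2/3$. Finally,
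\begin{align*}
C_i(1)\ge(1-x_1-x_2)(\tfrac12-\epsilon)+x_ib_i.
\end{align*}
In case A this is at least $\frac{11}{12}\cdot\frac7{18}>\frac13$. In case B we have $b_1\ge5/9$ and $b_2\ge8/9$, so $x_ib_i\ge1/45$. The bound is then at least $\frac{103}{120}\cdot\frac{11}{30}+\frac1{45}=\frac{1213}{3600}>\frac13$.

\medskip\noindent\emph{Rates below $1/3$.} Let $q<1/3$ and $\lambda=1/(3q)$. Define the admissible numbers
\begin{align*}
\bar a_i=\min\{\lambda a_i,1\},\qquad \bar b_i=\min\{\lambda b_i,1\},\qquad \bar D=\min\{\lambda D,\bar a_1+\bar a_2\}.
\end{align*}
We use the plan that was assigned to $(\bar b_1,\bar b_2)$ at rate $1/3$, with the ACK rule \eqref{eq:ack} applied to the true exponents. The condition $\kappa\le3-3q$ says that $\lambda(a_1+a_2+D+b_1+b_2)\ge3\lambda+1$. We claim that it implies
\begin{align}
\bar a_1+\bar a_2+\bar D+\bar b_1+\bar b_2\ge4, \label{eq:bar}
\end{align}
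which is \eqref{eq:region} at rate $1/3$.

If $\bar D=\lambda D$, consider the four terms $\lambda a_1,\lambda a_2,\lambda b_1,\lambda b_2$. Otherwise, bound $\lambda D$ by $\lambda a_1+\lambda a_2$ and consider the resulting six terms. In either case, the left side of \eqref{eq:bar} arises from a sum of at least $3\lambda+1$ by truncating these terms at $1$. If at least four terms exceed $1$, then \eqref{eq:bar} is immediate. If not, truncation removes at most $3(\lambda-1)$, and \eqref{eq:bar} again follows.

The ACK rule entered the analysis only through \eqref{eq:nack}. If $D-a_i\le2q$, then either $\bar a_i=1$ or $\bar D-\bar a_i\le2/3$. In both cases $\bar a_i$ satisfies \eqref{eq:nack}. Cut values are monotone and homogeneous in the exponents, so the true values are at least $3q$ times the barred ones. Hence the plan succeeds at rate $q$.

\medskip\noindent\emph{Condition (iii).} Under Plans 0, II and III, both users transmit throughout the first round, which has length $1/L>q$. Under Plan I, $(t_0,t_1,t_2)\to(\frac13,\frac13,\frac13)$ as $(b_1,b_2)\to(1,1)$. For $L\ge3$, the transmission times in the first round therefore tend to $1/L$. For $L=2$, they tend to $\frac13+\frac1{12}=\frac5{12}$. This suffices, because for $q\ge1/3$ Plan I is used only if $1/6<\epsilon\le1-2q$, which forces $q<5/12$.

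\subsection{Proof of Lemma \ref{lem:count}}
If the protocol stops early, pad it with silence. Condition on $m_j$, on the noise at the receiver of user $i$, and on any randomness used by the protocol. Consider an observer who sees, at each symbol, whether user $i$ transmits, the destination's output, and the output of user $j$ if it listens. This observer can reconstruct the inputs of user $j$, the feedback, and everything that user $i$ hears. Given $m_i$, the next action of user $i$ is thus determined by the past observations.

After the signal of user $j$ is subtracted, the observation at symbol $k$ is $y_k=\gamma_kx_k+z_k$. Here $x_k$ is the input of user $i$, and $z_k$ is white noise. The vector $\gamma_k$ is $0$ if user $i$ does not transmit, $g_i$ if both users transmit, and $g_i$ stacked on $h_i$ if only user $i$ does.

Let $P_m$ be the law of the observations given $m_i=m$. Let $Q$ be the law under which, at each symbol, the indicator that user $i$ transmits is a fair coin, and then $y_k\sim\CN(0,I+\rho\gamma_k\gamma_k^H)$. It does not depend on $m$. Since
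\begin{align*}
y_k^H(I+\rho\gamma_k\gamma_k^H)^{-1}y_k=\min_x\Big\{\frac{|x|^2}{\rho}+\|y_k-\gamma_kx\|^2\Big\}\le\frac{|x_k|^2}\rho+\|z_k\|^2,
\end{align*}
the energy constraint gives
\begin{align*}
\frac{dP_m}{dQ}\le\prod_{k=1}^n2(1+\rho\|\gamma_k\|^2)\,e^{|x_k|^2/\rho}\le(6e)^n\rho^{an_0+bn_i}.
\end{align*}
The probability in the lemma is therefore at most $M^{-1}(6e)^n\rho^B\sum_mQ\{\hat m_i=m\}\le(6e)^n\rho^B/M$. Averaging over the conditioning completes the proof.

\subsection{Proof of Theorem \ref{thm:more}}
We begin with the converse. The expected number of rounds is at least one, so every protocol has
\begin{align}
\log M\ge LT\Big(\frac{r_e}{2L}-o(1)\Big)\log\rho. \label{eq:M}
\end{align}
Let $0<s<r_e/(2L)$. The event that $\rho\|g_1\|^2$ and $\rho|h_1|^2$ are both at most $\rho^s$ has probability $\doteq\rho^{-(N+1)(1-s)}$. On this event, apply Lemma \ref{lem:count} with $a=b=s$, $n=LT$ and $B=sn$. By \eqref{eq:M}, the probability of decoding $m_1$ correctly tends to zero. Letting $s$ increase to $r_e/(2L)$ gives the upper bound.

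For achievability, let $0<q<1/L$, with $q\le(N-2)/(2N-3)$ if $L=2$. It suffices to verify the hypotheses of Lemma \ref{lem:code} with $d=(N+1)(1-q)$, and then let $q$ decrease to $r_e/(2L)$. Put $A=2-a_1-a_2$, $\psi=a_1+a_2-D$ and $u=2-b_1-b_2$. The condition $\kappa\le d$ becomes
\begin{align}
NA+(N-1)\psi\le N(1-q+\epsilon),\qquad\text{where now }\ \epsilon=\frac{1-q-u}{N}. \label{eq:regN}
\end{align}
As $\epsilon\le(1-q)/N$ and $N\ge3$, this implies $2-D=A+\psi\le\frac{N+1}{N-1}(1-q)\le2-2q$. So $D\ge2q$. Since $1-a_j+\psi=1-D+a_i\ge0$, it also implies
\begin{align}
a_i\ge q-\epsilon+\frac{N-1}N(1-D+a_i)\ge q-\epsilon. \label{eq:aN}
\end{align}
If $\epsilon\le0$, which includes $b_1b_2=0$, Plan 0 therefore succeeds. Assume now that $\epsilon>0$.

If $q\le1/3$, use the plan of Lemma \ref{lem:plan}. By \eqref{eq:regN},
\begin{align*}
2A+\psi+u\le\frac2N\big(NA+(N-1)\psi\big)+u\le2(1-q)+2\epsilon+u\le3(1-q).
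\end{align*}
The left side is the value of \eqref{eq:kappa} for $N=2$. Success depends only on the exponents, so the plan succeeds. Condition (iii) is inherited from Lemma \ref{lem:plan}.

If $q>1/3$, then $L=2$, $N\ge4$ and $\epsilon\le1/6$. Use the checkpoint plan in which $\pi^{12}$ is of type 0 throughout, and $\pi^i$ is of type $i$ on $[\frac12,\frac12+\frac1{N+1}]$ and of type 0 elsewhere. Condition (iii) is clear. The bound on $q$ is equivalent to $(N-1)(1-2q)\ge1-q$, and $1-q\ge N\epsilon$. If both users remain, then $D-a_i\le2q$, so \eqref{eq:aN} gives $a_i\ge q$ and the pair is supported. If only user $i$ remains, then $D-a_i>2q>2/3$ and $b_i\ge1-u=q+N\epsilon$. Hence
\begin{align*}
C_i(1)&\ge\frac{Na_i+b_i}{N+1}\ge q,\\
C_i(\tfrac12)&=a_i+\Big(\frac12-\frac1{N+1}\Big)(D-a_i)\ge q-\epsilon+\frac15\ge q.
\end{align*}
The plan thus succeeds in every case.

\subsection{Proof of Theorem \ref{thm:fail}}
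If $\kappa\le N(1-q)$, then \eqref{eq:regN} holds with $0$ in place of $\epsilon$. As shown above, Plan 0 then succeeds. Lemma \ref{lem:code} gives the lower bound in \eqref{eq:fail}.

For the upper bound, fix a protocol with $L=2$, and let $0<s<r_e/4$. Alongside it, consider a \emph{virtual} system with the same messages, gains and noises, in which the first-round feedback is forced to be two NACKs. In the virtual system, nothing that the users do depends on $G$. The law of the counts $(n_0,n_1,n_2)$ over its two rounds therefore depends only on $(h_1,h_2)$. On every sample path,
\begin{align*}
(sn_0+2sn_1)+(sn_0+2sn_2)\le4sT.
\end{align*}
So for each $(h_1,h_2)$ there is an index $i=i(h_1,h_2)$, not depending on $G$, such that
\begin{align}
\Pr\{sn_0+2sn_i\le2sT\}\ge\tfrac12. \label{eq:half}
\end{align}
With this $i$, consider the gains for which
\begin{align}
\rho|h_1|^2\le\rho^{2s},\qquad \rho|h_2|^2\le\rho^{2s},\qquad \rho\|g_i\|^2\le\rho^s,\qquad \rho\|g_j\|^2\le\rho^{2s}. \label{eq:bad}
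\end{align}
This event has probability $\doteq\rho^{-N(1-s)-(N+2)(1-2s)}$. Fix gains in it. If the real system decodes both messages correctly, then one of the following occurs.
\begin{enumerate}
\item Some user is acknowledged after the first round, with a correct decision. Apply Lemma \ref{lem:count} to each user with $a=b=2s$, $n=T$ and $B=2sT$. By \eqref{eq:M}, this case has probability $o(1)$.
\item Both users receive a NACK, so the real and virtual systems coincide, and the virtual system decodes $m_i$ correctly. Apply Lemma \ref{lem:count} to the virtual system with $a=s$, $b=2s$, $n=2T$ and $B=2sT$. By \eqref{eq:M} and \eqref{eq:half}, this case has probability at most $\frac12+o(1)$.
\end{enumerate}
The error probability is thus at least $\frac12-o(1)$, uniformly over \eqref{eq:bad}. Letting $s$ increase to $r_e/4$ proves the upper bound in \eqref{eq:fail}. It lies below $(N+1)(1-r_e/4)$ exactly when $(N+2)(1-r_e/2)<1-r_e/4$, that is, when $r_e>2-2/(2N+3)$. Both sides of \eqref{eq:fail} tend to $N/2$ as $r_e\to2$.

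\end{document}
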